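\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\dvec}{{\bf d}}
\newcommand{\defining}[1]{\textbf{#1}}

\begin{document}

\title[Newton bases and fat points]{Newton bases and the Cooper--Harbourne--Teitler bounds for fat points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cooper, Harbourne and Teitler showed that the reduction vector of a fat point scheme in $\pr2$
bounds its Hilbert function from both sides, that the two bounds agree when the vector avoids
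certain patterns, and that a positive strictly decreasing vector determines the graded Betti numbers.
We deduce all three statements from one explicit basis of the affine coordinate ring of the scheme.
The bounds come from counting basis elements, and the resolution comes from comparing their degrees.
The proof needs no sheaf cohomology, regularity or linkage, and it applies to every
zero-dimensional subscheme of the plane, whatever the characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Hilbert function of a fat point scheme in $\pr2$ is hard to predict, even when
much is known about the support. Lines containing many of the points are one source of exact answers.
The reduced sets known as $k$-configurations have Hilbert functions and graded Betti numbers that depend only on
the numbers of points placed on the successive lines \cite{GHS}, and
Geramita, Migliore and Sabourin \cite{GMS} used basic double links to obtain results of the same kind for certain
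double point schemes. Cooper, Harbourne and Teitler \cite{CHT} then proved a theorem valid for
all multiplicities. It has since been applied to the construction of schemes with
prescribed Hilbert function \cite{CCGV} and to splines \cite{DV}.

The purpose of this note is to give a short elementary proof of their theorem.

Let $Z=Z_0\subset\pr2$ be a zero-dimensional subscheme over an algebraically closed field $K$,
with saturated ideal $I_Z\subset R=K[x,y,z]$ and Hilbert function $h_Z(t)=\dim_K(R/I_Z)_t$.
Given lines $L_1,\dots,L_r$, with repetitions allowed, define the residual schemes $Z_i$ by
$I_{Z_i}=I_{Z_{i-1}}:I_{L_i}$ and put $d_i=\deg(L_i\cap Z_{i-1})$.
If $Z_r=\varnothing$, then $\dvec=(d_1,\dots,d_r)$ is called a \defining{full reduction vector} for $Z$.
For an integer $t\ge0$, write $w_i=w_i(t)=\max(t-i+2,0)$ and set
\[
f_\dvec(t)=\sum_{i=1}^r\min(w_i,d_i),\qquad
F_\dvec(t)=\min_{0\le k\le r}\big(w_1+\dots+w_k+d_{k+1}+\dots+d_r\big).
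\]
These are the functions of \cite[\S2.3]{CHT}, because
$w_1+\dots+w_k=\binom{t+2}{2}-\binom{t-k+2}{2}$, where $\binom n2=0$ for $n<2$.

\begin{mainthm}\label{main}
Let $Z\subset\pr2$ be a zero-dimensional subscheme, for instance a fat point scheme,
with full reduction vector $\dvec=(d_1,\dots,d_r)$.
\begin{enumerate}
\item[(a)] We have $f_\dvec\le h_Z\le F_\dvec$.
\item[(b)] Suppose $d_1\ge\dots\ge d_r>0$. Then $f_\dvec=F_\dvec$ if and only if
no block of adjacent entries of $\dvec$ has one of the forms
\[
(a,a,a),\qquad (a,a,a-1,a-1),\qquad (a,a,a-1,a-2,a-2),\qquad\dots,
\]
that is, no block has successive drops $0,1,\dots,1,0$, with any number (possibly zero) of $1$'s.
\item[(c)] Suppose $d_1>\dots>d_r>0$. Then the minimal free resolution of $I_Z$ has the form
\[
0\to\bigoplus_{i=1}^rR(-d_i-i)\to R(-r)\oplus\bigoplus_{i=1}^rR(-d_i-i+1)\to I_Z\to0.
\]
In particular, the graded Betti numbers of $I_Z$ depend only on $\dvec$.
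\end{enumerate}
\end{mainthm}

This contains \cite[Theorem 1.1]{CHT}. (The hypothesis printed there as $Z_{r+1}=\varnothing$
is that $\dvec$ be full; see \cite[Definition 1.2.5]{CHT}.) We do not revisit the other results of that
paper, such as its bounds in $\pr N$ or its estimates of Betti numbers for vectors with repeated entries.

The proof in \cite{CHT} obtains (a) from the cohomology of a chain of residual exact sequences, and
the equality in (b) from a vanishing of $H^1$ that passes along the chain. The Betti numbers are then
found one degree at a time. This involves removing fixed components, restricting to a general line, bounding the
cokernel of a multiplication map from both sides, and computing regularities to see that the bounds meet.
Parts of the theorem have other proofs. An argument of the referee, recorded in
\cite[Remark 2.1.6]{CHT}, gives $h_Z\le F_\dvec$ directly, and gives $f_\dvec\le h_Z$ when the lines are
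distinct. Cooper and Harbourne \cite[\S5]{CH} derive $f_\dvec\le h_Z$ from left exact sequences of vector spaces.
As reported in \cite[Remarks 2.2.3 and 2.5.1]{CHT}, the first version \cite{CHT0} of that paper
relates the residuation steps to basic double links and proves the ``only if'' half of (b).

Those arguments examine the forms that vanish on $Z$, and they reach exact answers by showing that forms on a line
lift to the ideal. We examine the functions on $Z$ instead, and no lifting problem arises.
Residuation gives a basis of the ring of functions for \emph{every} full reduction vector
(Lemma \ref{basis}). Part (a) is then a dimension count, which for the upper bound is the referee's count
seen in the quotient ring. Part (b) is a termwise comparison of two sums. In (c), the degrees of the basis elements
force the Artinian reduction of $I_Z$ to be generated by $r+1$ products of linear forms, whose syzygies
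can be written down at once.

Bases made from products of lines are classical in interpolation theory. They go back to Radon \cite{Ra}
and to Gasca and Maeztu \cite{GM} (see the survey \cite{GS}), and Lemma \ref{basis} is a version of the
Gasca--Maeztu basis for an arbitrary ideal of finite codimension. For reduced points on parallel lines
it is closely related to the monomial bases of Cerlienco and Mureddu \cite{CM} and of Dong \cite{Do}, the latter
of whom treats certain sets with strictly decreasing rows. What we add is the observation that this one basis
yields the whole of Theorem \ref{main}.

\subsection{The key idea}\label{key}
Let $S=K[x,y]$, let $I\subseteq S$ be an ideal of finite codimension, and let $A=S/I$.
Take polynomials $\ell_i=y-\alpha_ix-\beta_i$ with $\alpha_i,\beta_i\in K$, for $1\le i\le r$, whose product lies in $I$.
For convenience let $\ell_i=y$ for $i>r$. Put $P_0=1$ and, for $i\ge1$,
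\begin{equation}\label{defd}
P_i=\ell_1\cdots\ell_i,\qquad d_i=\dim_K S/\big((I:P_{i-1})+(\ell_i)\big).
\end{equation}
Since $P_r\in I$, we have $d_i=0$ for $i>r$.

\begin{defn}
For $i\ge1$, the \defining{Newton polynomials in row $i$} are the products $x^nP_{i-1}$ with $n\ge0$.
The first $d_i$ of them, those with $n<d_i$, are called \defining{standard}.
\end{defn}

The polynomial $x^nP_{i-1}$ has degree $n+i-1$, and it equals $x^ny^{i-1}$ plus terms of lower degree in $y$.
So the Newton polynomials of degree at most $t$ form a basis of the space $S_{\le t}$ of all polynomials of
degree at most $t$. Exactly $w_i(t)$ of them lie in row $i$.

\begin{lem}\label{basis}
For $0\le k\le r$, the standard Newton polynomials in rows $k+1,\dots,r$ map to a basis of the ideal $P_kA$.
In particular, taking $k=0$ gives a basis of $A$.
\end{lem}

\begin{proof}
Multiplication by $P_{i-1}$ is an isomorphism of $S$-modules $S/(I:P_{i-1})\to P_{i-1}A$.
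Reducing modulo $\ell_i$ gives
\[
S/\big((I:P_{i-1})+(\ell_i)\big)\;\cong\;P_{i-1}A/P_iA.
\]
The ring on the left is a $d_i$-dimensional quotient of $S/(\ell_i)=K[x]$, so the powers $x^n$ with $n<d_i$
are a basis of it. Hence the standard Newton polynomials in row $i$ give a basis of $P_{i-1}A/P_iA$.
Now combine these bases along the chain $P_kA\supseteq P_{k+1}A\supseteq\dots\supseteq P_rA=0$.
\end{proof}

The standard Newton polynomials correspond to the dots of the ``standard configuration''
used in \cite[\S2.5]{CHT} to tabulate $f_\dvec$. Thus the lemma says that these dots index a basis of $A$.

\subsection{Background}\label{background}
We recall the usual passage between the projective and affine planes. Let $Z$ and $L_1,\dots,L_r$ be as
in Theorem \ref{main}. Since $K$ is infinite, we may choose coordinates so that the line $z=0$
misses $Z$ and no $L_i$ passes through $[0:1:0]$. In the chart $z=1$, each $L_i$ then has an equation
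$\ell_i=y-\alpha_ix-\beta_i$. If $I\subseteq S$ is the ideal of $Z$ in this chart, then the ideal
of $Z_i$ is $I:P_i$. So $Z_r=\varnothing$ means that $P_r\in I$, and \eqref{defd} gives the entries of the reduction vector.
We keep this notation from now on.

Let $J\subseteq S$ be the homogeneous ideal obtained from $I_Z$ by setting $z=0$.
Because $z$ is a nonzerodivisor on $R/I_Z$, we have the following standard facts.
\begin{enumerate}
\item[(B1)] Setting $z=1$ identifies $R_t$ with $S_{\le t}$ and $(I_Z)_t$ with $I\cap S_{\le t}$.
Hence $h_Z(t)$ is the dimension of the image of $S_{\le t}$ in $A$, and
$J$ contains the top degree form of each nonzero element of $I$.
\item[(B2)] We have $\dim_K(S/J)_t=h_Z(t)-h_Z(t-1)$. Summing over $t$ gives $\dim_KS/J=\dim_KA$.
\item[(B3)] A minimal graded free resolution of $R/I_Z$ stays exact modulo $z$
\cite[Proposition 1.1.5]{BH}. Hence the graded Betti numbers of $I_Z$ over $R$ are those of $J$ over $S$.
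\end{enumerate}

\section{Bounds for the Hilbert function}

\subsection{The two bounds}
The lower bound counts an independent set and the upper bound counts a spanning set.

\begin{prop}\label{bounds}
For all $t\ge0$ we have $f_\dvec(t)\le h_Z(t)\le F_\dvec(t)$.
\end{prop}

\begin{proof}
By (B1), $h_Z(t)$ is the dimension of the span in $A$ of the Newton polynomials of degree at most $t$.
Of these, $\min(w_i,d_i)$ in row $i$ are standard, and the standard ones are independent in $A$
by Lemma \ref{basis}. This gives the lower bound. For any $0\le k\le r$, there are $w_1+\dots+w_k$ of them
in the first $k$ rows. All the others map into $P_kA$, which has dimension $d_{k+1}+\dots+d_r$ by the same lemma.
This gives the upper bound.
\end{proof}

\subsection{Equality of the bounds}
Whether the bounds agree is a question about integers only. Condition (ii) below is the one called GMS in
\cite[Definition 2.2.1]{CHT}, and its equivalence with (iii) is also observed there.

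\begin{prop}\label{equality}
For integers $d_1\ge\dots\ge d_r>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f_\dvec=F_\dvec$;
\item[(ii)] $d_i-d_j\ge j-i-1$ whenever $1\le i<j\le r$;
\item[(iii)] $\dvec$ contains none of the blocks listed in Theorem \ref{main}(b).
\end{enumerate}
\end{prop}

\begin{proof}
Fix $t$. Comparing terms, $f_\dvec(t)=F_\dvec(t)$ exactly when there is a $k$ with $w_i\le d_i$ for
$i\le k$ and $d_i\le w_i$ for $i>k$. Such a $k$ exists exactly when there is no pair
\begin{equation}\label{pair}
i<j\quad\text{with}\quad d_i<w_i\quad\text{and}\quad d_j>w_j.
\end{equation}
(If there is no such pair, take $k$ to be the last index with $d_k>w_k$, or $0$ if there is none.)
A pair as in \eqref{pair} has $d_i-d_j\le w_i-w_j-2\le j-i-2$, so (ii) implies (i).
Conversely, if $i<j$ and $d_i-d_j\le j-i-2$, take $t=d_i+i-1$. Then $w_i=d_i+1$ and
$w_j=\max(d_i+1-(j-i),0)<d_j$, so \eqref{pair} holds. Thus (i) implies (ii).

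Now put $g_i=d_i-d_{i+1}-1\ge-1$ for $1\le i<r$. Condition (ii) says that every block of adjacent
$g_i$'s has sum at least $-1$. Condition (iii) says that no block is $(-1,0,\dots,0,-1)$, with any number
(possibly zero) of $0$'s. Such a block has sum $-2$, so (ii) implies (iii). If (iii) holds, then
a positive term lies between any two $-1$'s, which gives (ii).
\end{proof}

\section{Graded Betti numbers}

\subsection{The Artinian reduction}
By (B3) it is enough to resolve $J$. Let $\lambda_i=y-\alpha_ix$ be the top degree form of $\ell_i$,
and recall that $d_{r+1}=0$. For $1\le i\le r+1$, the first nonstandard Newton polynomial in row $i$
is $x^{d_i}P_{i-1}$. Its degree and top degree form are
\[
e_i=d_i+i-1,\qquad u_i=x^{d_i}\lambda_1\cdots\lambda_{i-1}.
\]

\begin{thm}\label{betti}
If $d_1>\dots>d_r>0$, then $J=(u_1,\dots,u_{r+1})$, and the relations
\begin{equation}\label{syz}
\lambda_iu_i-x^{d_i-d_{i+1}}u_{i+1}=0\qquad(1\le i\le r)
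\end{equation}
form a basis of the $S$-module of syzygies of $u_1,\dots,u_{r+1}$.
\end{thm}

\begin{proof}
The hypothesis says that $e_1\ge\dots\ge e_{r+1}$. By Lemma \ref{basis} with $k=i-1$, the polynomial $x^{d_i}P_{i-1}$
is congruent modulo $I$ to a linear combination of standard Newton polynomials from rows $j\ge i$.
Those in row $j$ have degree less than $e_j\le e_i$. So $u_i$ is the top degree form of an element of $I$,
and $u_i\in J$ by (B1).

The top degree forms of the Newton polynomials span $S$, and that of each nonstandard one is
a multiple of some $u_i$. Hence, by Lemma \ref{basis} and (B2),
\[
\dim_KS/(u_1,\dots,u_{r+1})\le d_1+\dots+d_r=\dim_KA=\dim_KS/J.
\]
Therefore $J=(u_1,\dots,u_{r+1})$.

The relations \eqref{syz} are in echelon form, so they are independent. Suppose $\sum_jc_ju_j=0$ with $c_j\in S$,
where $c_1=\dots=c_{i-1}=0$ for some $1\le i\le r$. Dividing by $\lambda_1\cdots\lambda_{i-1}$ shows that
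$\lambda_i$ divides $c_ix^{d_i}$, and hence divides $c_i$. So we can make $c_i=0$ as well by subtracting a multiple
of the $i$th relation. Doing this for $i=1,\dots,r$ leaves $c_{r+1}u_{r+1}=0$, and so $c_{r+1}=0$.
Thus the relations \eqref{syz} generate all syzygies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) are Propositions \ref{bounds} and \ref{equality}. In the situation of (c),
Theorem \ref{betti} gives a graded free resolution
\[
0\to\bigoplus_{i=1}^rS(-e_i-1)\to\bigoplus_{i=1}^{r+1}S(-e_i)\to J\to0.
\]
It is minimal because the coefficients $\lambda_i$ and $x^{d_i-d_{i+1}}$ in \eqref{syz} have positive degree.
Since $e_i=d_i+i-1$ and $e_{r+1}=r$, part (c) follows from (B3).
\end{proof}

\section{Examples}

\subsection{Intersections of lines}
We close with two schemes supported at the pairwise intersections of a set of lines.

\begin{example}
Let $Z$ consist of double points at $(-1,0)$, $(1,0)$ and $(0,1)$. The sides of this triangle,
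$\ell_1=y$, $\ell_2=y-x-1$ and $\ell_3=y+x-1$, give $\dvec=(4,3,2)$. Sorted by degree, the basis of $A$ is
\[
\begin{array}{c|cccc}
\text{degree}&0&1&2&3\\ \hline
\text{row }1&1&x&x^2&x^3\\
\text{row }2&&\ell_1&x\ell_1&x^2\ell_1\\
\text{row }3&&&\ell_1\ell_2&x\ell_1\ell_2
\end{array}
\]
The partial sums of the column counts give $h_Z=f_\dvec=(1,3,6,9,9,\dots)$. By Theorem \ref{betti},
\[
J=\big(x^4,\ x^3y,\ x^2y(y-x),\ y(y-x)(y+x)\big),
\]
and the minimal free resolution of $I_Z$ is $0\to R(-5)^3\to R(-3)\oplus R(-4)^3\to I_Z\to0$.
\end{example}

\begin{example}
Let $Z$ consist of triple points at the ten intersections of five general lines.
This scheme has full reduction vector $(12,11,10,9,8,4,3,2,1)$, and its generators are
counted degree by degree in \cite[\S3.1]{CHT}. Here $e_1=\dots=e_5=12$ and $e_6=\dots=e_{10}=9$,
so Theorem \ref{main}(c) gives the whole resolution at once:
\[
0\to R(-10)^4\oplus R(-13)^5\to R(-9)^5\oplus R(-12)^5\to I_Z\to0.
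\]
\end{example}

\begin{thebibliography}{CCGV}

\bibitem[BH]{BH} W.\ Bruns and J.\ Herzog. {\it Cohen--Macaulay Rings},
Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem[CCGV]{CCGV} E.\ Carlini, M.\ V.\ Catalisano, E.\ Guardo and A.\ Van Tuyl.
{\it Hilbert functions of schemes of double and reduced points}, arXiv:1804.10277.

\bibitem[CM]{CM} L.\ Cerlienco and M.\ Mureddu.
{\it From algebraic sets to monomial linear bases by means of combinatorial algorithms},
Discrete Math.\ 139 (1995), 73--87.

\bibitem[CH]{CH} S.\ Cooper and B.\ Harbourne. {\it Regina Lectures on Fat Points}, arXiv:1310.3552.

\bibitem[CHT]{CHT} S.\ Cooper, B.\ Harbourne and Z.\ Teitler.
{\it Combinatorial bounds on Hilbert functions of fat points in projective space},
J.\ Pure Appl.\ Algebra 215 (2011), 2165--2179 (arXiv:0912.1915).

\bibitem[CHT0]{CHT0} S.\ Cooper, B.\ Harbourne and Z.\ Teitler.
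{\it Using residuation and collinearity to bound Hilbert functions of fat points in the plane},
arXiv:0912.1915v1.

\bibitem[DV]{DV} M.\ DiPasquale and N.\ Villamizar.
{\it A lower bound for splines on tetrahedral vertex stars}, arXiv:2005.13043.

\bibitem[Do]{Do} T.\ Dong. {\it A two-dimensional improvement for Farr--Gao algorithm}, arXiv:1001.1196.

\bibitem[GM]{GM} M.\ Gasca and J.\ I.\ Maeztu. {\it On Lagrange and Hermite interpolation in ${\bf R}^k$},
Numer.\ Math.\ 39 (1982), 1--14.

\bibitem[GS]{GS} M.\ Gasca and T.\ Sauer. {\it Polynomial interpolation in several variables},
Adv.\ Comput.\ Math.\ 12 (2000), 377--410.

\bibitem[GHS]{GHS} A.\ V.\ Geramita, T.\ Harima and Y.\ S.\ Shin.
{\it Extremal point sets and Gorenstein ideals}, Adv.\ Math.\ 152 (2000), 78--119.

\bibitem[GMS]{GMS} A.\ V.\ Geramita, J.\ Migliore and L.\ Sabourin.
{\it On the first infinitesimal neighborhood of a linear configuration of points in $\pr2$},
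J.\ Algebra 298 (2006), 563--611.

\bibitem[Ra]{Ra} J.\ Radon. {\it Zur mechanischen Kubatur}, Monatsh.\ Math.\ 52 (1948), 286--300.

\end{thebibliography}
\end{document}
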